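\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\calZtr}{\calZ^\triangle}
\newcommand{\trk}{\operatorname{Tr}^+\!K}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Box}{\square}

\begin{document}

\title[The Hermite structure of the low-energy projector]{A short proof of the
Hermite structure of the low-energy projector in a magnetic field}
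\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borthwick and Uribe showed that the projectors onto the low-energy states of a
non-degenerate magnetic Laplacian, summed over the powers of the line bundle,
form a Fourier integral operator of Hermite type. We give an elementary proof,
which includes the spectral gap that it needs. Perturbation theory describes
the action of the projectors on wave packets, and their kernels are found by
applying them to a packet slightly narrower than the magnetic length. No
symbol calculus and no weighted resolvent estimates are required.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L$ be a Hermitian line bundle over a closed Riemannian manifold $(X,g)$
of dimension $2n$, and let $\nabla$ be a unitary connection on $L$ with
curvature $-i\omega$. The magnetic field $\omega$ is assumed to be
non-degenerate. Writing $\omega(u,v)=g(u,Kv)$ defines a skew-adjoint
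endomorphism $K$ of $TX$, with eigenvalues $\pm i\kappa_1,\dots,\pm i\kappa_n$,
where $\kappa_j>0$. Put
\[
|K|=(K^*K)^{1/2},\qquad \trk=\sum_j\kappa_j,\qquad c=\min_{x,j}\kappa_j(x)>0 .
\]
The $\kappa_j$ are allowed to vary and to cross. Since $K$ is invertible,
$|K|$ is smooth, and so are $\trk$ and $\kappa_1\cdots\kappa_n$. On sections
of $L^k$, with the induced connection, consider
\[
\Box_k=\nabla^*\nabla-k\,\trk ,
\]
where $\nabla^*\nabla\ge0$ is the Bochner Laplacian. The bottom of its
spectrum separates from the rest:

\begin{lemma}\label{Gap}
There is a constant $C$ such that, for large $k$, every eigenvalue of $\Box_k$
in $(-\infty,ck]$ has absolute value at most $C\sqrt k$.
\end{lemma}

The corresponding eigensections span the space $\calH_k$ of \textit{low-energy
states}, and $\Pi_k$ will denote the orthogonal projector onto it. Guillemin
and Uribe \cite{GU} proved that these eigenvalues are in fact bounded (see also
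\cite{MM1}), so that $\calH_k$ is the usual space of bound states. We will not
use their sharper estimate. For a positive line bundle on a K\"ahler manifold
$\calH_k$ is the space of holomorphic sections, and it serves as a replacement
for that space in the quantization of symplectic manifolds \cite{BU1}.

Let $P\subset L^*$ be the unit circle bundle, with connection form $\alpha$ and
measure $\dvol\,d\theta/2\pi$. A section $s$ of $L^k$ defines the function
$p\mapsto p^{\otimes k}(s)$ on $P$. In this way the $\calH_k$ become mutually
orthogonal subspaces of $L^2(P)$, and we can form the projector
$\Pi=\sum_{k\ge1}\Pi_k$. (Finitely many terms contribute a smooth kernel, so
small values of $k$ play no role.) Set
\[
\calZ=\{(p,\tau\alpha_p);\ p\in P,\ \tau>0\}\subset T^*P ,
\]
and let $\calZtr$ be the diagonal of $\calZ\times\calZ$, regarded as a subset
of $T^*(P\times P)$ after the customary change of sign in the second factor.
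Our purpose is to give a short proof of the main theorem of \cite{BU}.

\begin{theorem}[Borthwick--Uribe]\label{One}
The Schwartz kernel of $\Pi$ is a Hermite distribution of class
$I^{1/2}(P\times P,\calZtr)$.
\end{theorem}

The class is defined in \S\ref{herm.sec}. We also recover the symbol of $\Pi$,
which is the projector onto the ground state of a harmonic oscillator.

The proof in \cite{BU} uses the wave group of an auxiliary pseudodifferential
operator, the Hermite calculus of Boutet de Monvel and Guillemin \cite{BG}, and
a Neumann series. Two other routes to the asymptotics of $\Pi_k$ are known.
Ma and Marinescu \cite{MM2}, following \cite{BL,DLM}, localize by finite
propagation speed, extend the geometry to $\bbR^{2n}$, rescale, and estimate
the resolvent and its derivatives in the scaling parameter between Sobolev
spaces. This gives an expansion near the diagonal, which Kordyukov \cite{Ko}
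extended to a fixed neighborhood by inserting exponential weights in the
estimates. Charles \cite{Ch1,Ch2} develops a symbol calculus for an algebra
of Gaussian kernels, constructs in it a formal projector commuting with the
Laplacian, and identifies this with $\Pi_k$ with the help of an approximate
resolvent. These works contain further results, such as exponential remainder
bounds and the treatment of higher Landau levels, which we do not pursue.

\medskip
\textit{Plan of the proof.}
We study the kernel $\Pi_k(p,q)$ for one value of $q$ at a time. Fix $r>0$
smaller than the injectivity radius of $X$, and a smooth radial cutoff
$\chi(v)$, supported in $|v|<r$ and equal to one for $|v|\le r/2$. If $q\in P$
lies over $y$, a point $p$ over the ball of radius $r$ about $y$ has
coordinates $v\in T_yX$ and $\theta\in\bbR/2\pi\bbZ$, defined by
\begin{equation}\label{coords}
p=e^{i\theta}\cdot\bigl(\text{parallel transport of $q$ along }
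\exp_y(tv),\ 0\le t\le1\bigr).
\end{equation}
Theorem \ref{One} will follow by Poisson summation from an $L^2$ expansion of
the coherent states $\Pi_k(\cdot,q)$:

\begin{theorem}\label{Main}
There are smooth functions $b_j(y,u)$ on $TX$, each the product of a
polynomial in $u$ with
\[
b_0(y,u)=\frac{\kappa_1\cdots\kappa_n}{(2\pi)^n}\,e^{-\frac14 g(u,|K|u)},
\]
such that for every $N\ge1$, uniformly in $q$,
\[
\Bigl\|\,\Pi_k(\cdot,q)-k^ne^{ik\theta}\chi(v)\sum_{j<N}k^{-j/2}\,
b_j(y,\sqrt k\,v)\Bigr\|_{L^2(P)}=O\bigl(k^{(n-N)/2}\bigr).
\]
\end{theorem}

Here is the idea. Let $h=k^{-1/2}$ be the magnetic length. A \textit{wave
packet} is a section of the form $\chi(v)\phi(v/h)$, with $\phi$ a Schwartz
function. Perturbation theory gives its image under $\Pi_k$ with an error of
$h^N$ times a Schwartz seminorm of $\phi$. We would like to take for $\phi$
the delta function, and we take instead a mollifier of width $\eps$. This
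multiplies the error by a fixed power of $1/\eps$. On the other hand,
low-energy states are smooth at the scale $h$, so that on them the mollifier
differs from the delta function by $O(\eps^l)$, with $l$ as large as we please.
If $\eps$ is a small power of $h$, both errors are negligible.

The only estimate on the resolvent of $\Box_k$ that enters is the $L^2$ bound
given by the spectral theorem. Kernels depending on $k$ are never composed,
and the decay of $\Pi_k$ away from the diagonal comes out of the argument
without a separate proof. The facts that we take for granted are the spectral
theory of the harmonic oscillator, interior elliptic estimates, Borel's lemma
and elementary Fourier analysis.

The rescaling and the perturbation series that we use are those of
\cite{DLM,MM2}, the series being a case of Kato's \cite{Ka}, and the form of
its coefficients is also known from \cite{MM2}. Our contribution is the way
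in which the series is justified. Projecting a localized section goes back to
Tian's peak sections \cite{Ti}. In the holomorphic case, where local
reproducing formulas are available, there are elementary proofs of the full
expansion \cite{BBS,HKSX}, and Chiang \cite{Chi} obtains the leading term by a
scaling argument. The bound in Lemma \ref{Gap} is a case of
\cite[Theorem 1.2]{Ch2}. Our proof of it adapts Shnol's argument that bounded
generalized eigenfunctions occur only in the spectrum (see \cite{CFKS}).

\section{Wave packets}\label{packets.sec}

Fix a \textit{frame}, by which we mean a point $q\in P$ over some $y\in X$
together with an orthonormal basis of $T_yX$. The frames form a compact
manifold. In this section and the next, $k$ is large and all constants are
independent of $k$ and of the frame. We put
\[
h=k^{-1/2},\qquad H=h^2\,\Box_k ,
\]
and we compute norms and inner products of sections with the measure
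$k^n\dvol$.

\subsection{The operator $H$}
Use normal coordinates $v$ at $y$, and trivialize $L$ by radial parallel
transport of the unit vector dual to $q$. The connection on $L^k$ becomes
$d-ik\sum A_j\,dv_j$, with
$A_j(v)=\sum_l v_l\int_0^1t\,\omega_{lj}(tv)\,dt$. We regard a section $s$ as
a function $s(u)$ of the variable $u=v/h$. The associated function on $P$ is
then $e^{ik\theta}s(v/h)$, the measure is $\gamma(hu)\,du$ with
$\gamma=\sqrt{\det g}$, and
\begin{gather*}
H=-\frac1{\gamma(hu)}\sum_{j,l}D_j\,\gamma(hu)\,g^{jl}(hu)\,D_l-(\trk)(hu),\\
D_j=\frac{\del}{\del u_j}-\frac ih A_j(hu).
\end{gather*}
Since $A_j(0)=0$, every coefficient of $H$ is a finite sum of terms
$h^lu^\mu F(hu)$, with $l\ge0$, $|\mu|\le2$ and $F$ smooth. Taylor's formula
in $h$ therefore gives
\begin{equation}\label{taylor}
H=\sum_{j<N}h^jH_j+h^NE_N\qquad\text{on }|u|\le r/h .
\end{equation}
Here $H_j$ and $E_N$ are differential operators of order at most two. The
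coefficients of $H_j$ are polynomials in $u$, independent of $h$ and smooth in
the frame, and those of $E_N$ are $O\bigl((1+|u|)^{N+2}\bigr)$.

On the ball $|u|\le2$ the operator $H$ is uniformly elliptic, with coefficients
bounded in $C^\infty$. The interior elliptic estimate and the Sobolev
inequality give, for every smooth section $s$,
\begin{equation}\label{elliptic}
\norm{s}_{C^l(|u|\le1)}\le C_l\sum_{j=0}^{l+n}\norm{H^js}_{L^2(|u|\le2)} .
\end{equation}

\subsection{The Landau Hamiltonian}
Write $K$ for $K_y$, and $D^0_j=\del_j+\frac i2(Ku)_j$ for the value of $D_j$
at $h=0$. The leading term of (\ref{taylor}) is
\[
H_0=-\sum_j(D_j^0)^2-\trk=\Omega-i\,Ku\cdot\del_u-\trk ,
\]
where $\Omega=-\sum_j\del_j^2+\frac14|Ku|^2$ is a harmonic oscillator. We
recall how it is diagonalized. The space $\bbR^{2n}$ is an orthogonal sum of
planes, on each of which $Ku=\kappa(u_2,-u_1)$ for one of the
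$\kappa=\kappa_j$. In such a plane the complex Hermite functions
$\phi_{\nu\mu}$, $\nu,\mu\in\bbN_0$, form an orthonormal basis, with
oscillator energy $\kappa(\nu+\mu+1)$ and angular momentum $\mu-\nu$. Thus
$H_0\phi_{\nu\mu}=2\kappa\nu\,\phi_{\nu\mu}$, and $\phi_{0\mu}$ is a multiple
of $(u_1+iu_2)^\mu e^{-\kappa|u|^2/4}$.

Taking products, we find that $H_0$ and $\Omega$ have a joint orthonormal
eigenbasis, and that the spectrum of $H_0$ lies in $\{0\}\cup[2c,\infty)$.
Summing over $\mu$, we find that the projector $B_0$ onto $\ker H_0$ has the
Bargmann kernel
\begin{equation}\label{bargmann}
B_0(u,w)=b_0(y,u-w)\,e^{\frac i2Ku\cdot w}.
\end{equation}
This is smooth in the frame, whether or not the planes can be chosen smoothly.

The topology of $\calS=\calS(\bbR^{2n})$ is defined by the norms
$\norm{\phi}_m=\norm{\Omega^m\phi}_{L^2}$, which are uniformly equivalent to
$\sum_{|\mu|+|\nu|\le2m}\norm{u^\mu\del^\nu\phi}_{L^2}$. The resolvent
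$R(z)=(z-H_0)^{-1}$ is diagonal in the joint eigenbasis. Hence it preserves
$\calS$, and
\begin{equation}\label{model}
\norm{R(z)\phi}_m\le|z|^{-1}\norm{\phi}_m\qquad
\text{if }z\ne0,\ \operatorname{Re}z\le c .
\end{equation}

\subsection{Two estimates}
The wave packet with profile $\phi\in\calS$ is the smooth section
\[
(T\phi)(u)=\chi(hu)\,\phi(u)
\]
of $L^k$, extended by zero. The map $T$ is uniformly bounded from $L^1$ to
$L^1$ and from $L^2$ to $L^2$.

\begin{lemma}\label{Packet}
For every $N\ge1$ there is an $m$ such that
\[
HT\phi=T\sum_{j<N}h^jH_j\phi+O\bigl(h^N\norm{\phi}_m\bigr),
\]
both in $L^1$ and in $L^2$.
\end{lemma}

\begin{proof}
The error is $h^N\chi(hu)E_N\phi+[H,\chi(hu)]\phi$. The coefficients of the
commutator have uniform polynomial bounds, and are supported where
$1\le(2h|u|/r)^N$. So both terms are bounded pointwise by
$Ch^N(1+|u|)^M\sum_{|\nu|\le2}|\del^\nu\phi(u)|$, for some $M=M(N)$.
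\end{proof}

Given $l\ge1$, fix a real $\rho\in C_0^\infty(|u|<1)$ such that
$\int Q\rho\,du=Q(0)$ for all polynomials $Q$ of degree less than $l$. (Take a
bump function $\rho_0\ge0$, and multiply it by the polynomial that represents
the functional $Q\mapsto Q(0)$ in the inner product of $L^2(\rho_0\,du)$.) For
$0<\eps\le1$ we call $\rho_\eps(u)=\eps^{-2n}\rho(u/\eps)$ the
\textit{mollifier of order $l$}. By scaling and by Taylor's formula,
\begin{equation}\label{moll}
\norm{\rho_\eps}_m\le C_{l,m}\,\eps^{-2m-n},\qquad
\Bigl|\int F\rho_\eps\,du-F(0)\Bigr|\le C_l\,\eps^l\norm{F}_{C^l(|u|\le1)},
\end{equation}
where $F$ may take values in any Banach space.

\begin{lemma}\label{Delta}
If $\rho_\eps$ is the mollifier of order $l$, then for every smooth section $s$
\[
\bigl|\inner{s}{T\rho_\eps}-s(0)\bigr|\le
C_l\,\eps^l\sum_{j=0}^{l+n}\norm{H^js}_{L^2(|u|\le2)} .
\]
\end{lemma}

\begin{proof}
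For large $k$ we have $\chi(hu)=1$ on the unit ball. Apply (\ref{moll}) to
$F(u)=\gamma(hu)s(u)$, for which $F(0)=s(0)$, and use (\ref{elliptic}).
\end{proof}

\subsection{Proof of Lemma \ref{Gap}}
Let $s$ be an eigensection of $H$ with eigenvalue $\lambda\le c$,
$\lambda\ne0$. We must show that $|\lambda|\le Ch$. Place the frame at a
point where $|s|$ is largest, and normalize so that $s(0)=1=\sup|s|$. Since
$-\max\trk\le\lambda\le c$, Lemma \ref{Delta} with $l=1$ provides an $\eps$,
independent of $k$ and $s$, such that $\phi=\rho_\eps$ satisfies
$|\inner{s}{T\phi}|\ge1/2$. By (\ref{model}) and Lemma \ref{Packet} with
$N=1$,
\[
(\lambda-H)\,TR(\lambda)\phi=T\phi+O(h/|\lambda|)\qquad\text{in }L^1 .
\]
The left side is orthogonal to $s$, and $|s|\le1$. Pairing with $s$ gives
$1/2\le Ch/|\lambda|$. \qed

\section{The coherent state computation}\label{coh.sec}

\subsection{The perturbation series}
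Let $\Gamma$ be the circle $|z|=c/2$. By Lemma \ref{Gap}, for large $k$ its
distance from the spectrum of $H$ is at least $c/4$, and
\begin{equation}\label{riesz}
\Pi_k=\frac1{2\pi i}\oint_\Gamma(z-H)^{-1}\,dz .
\end{equation}
Inverting $z-\sum h^jH_j$ as a formal power series leads to the operators
\begin{equation}\label{recursion}
R_0=R(z),\qquad R_j=R(z)\sum_{l=1}^jH_lR_{j-l},\qquad
B_j=\frac1{2\pi i}\oint_\Gamma R_j\,dz .
\end{equation}
They do not depend on $k$, and by (\ref{model}) they are continuous on
$\calS$, uniformly in $z\in\Gamma$ and in the frame. For $j=0$ we recover the
projector $B_0$.

\begin{proposition}\label{Series}
For every $N\ge1$ there is an $m$ such that, for all $\phi\in\calS$,
\[
\Bigl\|\Pi_kT\phi-T\sum_{j<N}h^jB_j\phi\Bigr\|_{L^2}\le C_N\,h^N\norm{\phi}_m .
\]
\end{proposition}

\begin{proof}
For $z\in\Gamma$ let $f=\sum_{j<N}h^jR_j\phi$. By (\ref{recursion}),
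\[
\Bigl(z-\sum_{l<N}h^lH_l\Bigr)f=\phi-
\sum_{\substack{j,l<N\\ j+l\ge N}}h^{j+l}H_lR_j\phi .
\]
Lemma \ref{Packet} then gives $(z-H)Tf=T\phi+O(h^N\norm{\phi}_m)$ in $L^2$, for
some $m$. Since $\norm{(z-H)^{-1}}\le4/c$, it follows that
\[
(z-H)^{-1}T\phi=Tf+O\bigl(h^N\norm{\phi}_m\bigr).
\]
Integrate over $\Gamma$ and use (\ref{riesz}).
\end{proof}

\begin{lemma}\label{Gauss}
The kernel of $B_j$ is $Q_j(u,w)B_0(u,w)$, where $Q_j$ is a polynomial
depending smoothly on the frame.
\end{lemma}

\begin{proof}
Call a family of operators on $\calS$ \textit{Gaussian} if its kernel is
$Q(u,w)B_0(u,w)$, where $Q$ is a polynomial of bounded degree whose
coefficients are smooth in the frame and in $z\in\Gamma$. We claim that this
property is preserved by composition, on either side, with $H_l$, $R(z)$ and
$B_0$.

Composition on the left with any differential operator with polynomial
coefficients clearly preserves it. Next, since $H_0B_0=0$,
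\[
H_0(QB_0)=-\sum_j\Bigl((\del_j^2Q)\,B_0+2(\del_jQ)\,D^0_jB_0\Bigr),
\]
where derivatives are taken in $u$, and $D_j^0B_0$ is a linear function times
$B_0$. So $z-H_0$ preserves the finite-dimensional space of kernels $QB_0$
with $\deg Q\le d$. It is injective there, because these kernels are Schwartz
functions of $u$ for each $w$. Thus $R(z)$ acts on $Q$ by the inverse of a
matrix that is smooth in the frame and in $z$. This settles the case of
$R(z)$, and integration over $\Gamma$ settles that of $B_0$. Composition on
the right follows by taking adjoints, since $B_0^*=B_0$ and
$R(z)^*=R(\bar z)$.

Now $R_j$ is a sum of products $R(z)H_{l_1}R(z)\cdots H_{l_t}R(z)$. Substitute
$R(z)=z^{-1}B_0+R^\perp(z)$ and expand. The operator $R^\perp(z)$ is
holomorphic in $|z|<2c$ with respect to each norm $\norm{\cdot}_m$, so the
terms with no factor $B_0$ integrate to zero. All the other terms are
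Gaussian, by the claim.
\end{proof}

We define $b_j(y,u)=B_j(u,0)$, which agrees with the formula for $b_0$ in
Theorem \ref{Main}. The $H_j$ do not depend on the choice of $q$ over $y$, and
they transform naturally under a change of orthonormal basis. Hence $b_j$ is a
smooth function on $TX$, of the required form.

\subsection{Proof of Theorem \ref{Main}}
Let $e_q\in\calH_k$ be the section such that $\inner{s}{e_q}=s(0)$ for all
$s\in\calH_k$. Fix $N$, and let $m$ be the integer given by Proposition
\ref{Series} for $N+1$. Take the mollifier $\rho_\eps$ of order $l$, where
\[
\eps=h^{1/(2m+n)},\qquad l=N(2m+n).
\]
Then $\eps^l=h^N$ and $\norm{\rho_\eps}_m=O(h^{-1})$. We claim that, in $L^2$,
\begin{align}
e_q&=\Pi_kT\rho_\eps+O(h^N)\label{step1}\\
&=T\sum_{j\le N}h^jB_j\rho_\eps+O(h^N)\label{step2}\\
&=T\sum_{j\le N}h^jb_j(y,\cdot)+O(h^N).\label{step3}
\end{align}
For $s\in\calH_k$ we have $\norm{H^js}_{L^2}\le c^j\norm{s}_{L^2}$, so Lemma
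\ref{Delta} gives
\[
\bigl|\inner{s}{\Pi_kT\rho_\eps-e_q}\bigr|=
\bigl|\inner{s}{T\rho_\eps}-s(0)\bigr|\le Ch^N\norm{s}_{L^2}.
\]
Taking $s=\Pi_kT\rho_\eps-e_q$ proves (\ref{step1}). Proposition \ref{Series}
gives (\ref{step2}). By Lemma \ref{Gauss}, $w\mapsto B_j(\cdot,w)$ is a smooth
map into $L^2(\bbR^{2n})$, with uniform bounds for $|w|\le1$. Applying
(\ref{moll}) to this map gives $B_j\rho_\eps=B_j(\cdot,0)+O(h^N)$, and hence
(\ref{step3}).

The term $j=N$ can be absorbed in the error. It remains to return from the
measure $k^n\dvol$ to $\dvol$. This multiplies norms by $k^{-n/2}$, and
$\Pi_k(\cdot,q)$ is the function on $P$ associated with $k^ne_q$. The theorem
follows. \qed

\section{Assembling the projector}

\subsection{Hermite distributions}\label{herm.sec}
We recall the definition from \cite[\S3]{BG}, with the convention on orders
used in \cite[\S2]{BU}. Let $\psi(x,\tau,\eta)$ be a non-degenerate phase
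function on an open subset of a manifold $M$, homogeneous of degree one in
$(\tau,\eta)\in\bbR_+\times\bbR^d$, whose critical set
$C_\psi=\{d_{\tau,\eta}\psi=0\}$ is transverse to $\{\eta=0\}$. The map
$(x,\tau,\eta)\mapsto(x,d_x\psi)$ sends $C_\psi\cap\{\eta=0\}$ onto an
isotropic cone in $T^*M$, which $\psi$ is said to \textit{parametrize}.

\begin{definition}
A distribution belongs to $I^m(M,\Sigma)$ if, locally and modulo smooth
functions, it is an oscillatory integral
\[
\int e^{i\psi(x,\tau,\eta)}\,f\bigl(x,\tau,\eta/\sqrt\tau\bigr)\,d\tau\,d\eta
\]
in which $\psi$ parametrizes $\Sigma$, and $f(x,\tau,\xi)$ vanishes for small
$\tau$, is rapidly decreasing in $\xi$, and has an expansion
$f\sim\sum_{j\ge0}\tau^{m-(j+1)/2}f_j(x,\xi)$ as a symbol in $\tau$.
\end{definition}

Our amplitude will be a smooth function of $x$ and of
$\tau^{-1/2}\in[0,\infty)$, with values in $\calS(\bbR^d)$. By Taylor's
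formula it then has such an expansion with $m=1/2$, valid in every Schwartz
seminorm and after any number of derivatives $\del_x$ and $\tau\del_\tau$.

\subsection{Proof of Theorem \ref{One}}
The $b_j$ belong to the Fr\'echet space of smooth functions on $TX$ that
decrease rapidly along the fibers, together with all their derivatives. By
Borel's lemma there is a smooth function $a(y,u,h)$ of $h\ge0$ with values in
that space, vanishing for $h\ge1$, whose Taylor series at $h=0$ is
$\sum h^jb_j$. Set
\[
\beta(y,v,\tau)=\tau^n\chi(v)\,a\bigl(y,\sqrt\tau\,v,\tau^{-1/2}\bigr),
\]
extended by zero to $\tau\le0$. In a local orthonormal trivialization of $TX$
we have, for all $j$, $\mu$, $M$ and $\tau\ge1$,
\begin{equation}\label{symbol}
\bigl|\del_\tau^j\del_{y,v}^\mu\beta\bigr|\le
C\,\tau^{n-j+|\mu|/2}\bigl(1+\sqrt\tau\,|v|\bigr)^{-M}.
\end{equation}
We first show that, in the notation (\ref{coords}),
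\begin{equation}\label{smooth}
F_k(p,q):=\Pi_k(p,q)-e^{ik\theta}\beta(y,v,k)=O(k^{-\infty})
\quad\text{in }C^\infty(P\times P).
\end{equation}
Theorem \ref{Main} gives this in $L^2(P\times P)$, and for the derivatives a
crude bound will suffice. Let $D$ be a differential operator of order $l$ on
$P$. By (\ref{elliptic}), applied in a frame at $p$, the functional
$s\mapsto Ds(p)$ on $\calH_k\subset L^2(P)$ has norm $O(k^{l+n/2})$. In terms
of an orthonormal basis $\{s_j\}$ of $\calH_k$, this says that
$\sum_j|Ds_j(p)|^2=O(k^{2l+n})$. By Cauchy--Schwarz, the kernel
$\Pi_k(p,q)=\sum_js_j(p)\overline{s_j(q)}$ is $O(k^{n+l})$ in $C^l$, and by
(\ref{symbol}) so is $F_k$. The interpolation inequality for the $L^2$ Sobolev
spaces $W^l(P\times P)$ now gives
\[
\norm{F_k}_{W^l}^2\le C\,\norm{F_k}_{L^2}\norm{F_k}_{W^{2l}}=O(k^{-\infty})
\]
for every $l$, which proves (\ref{smooth}).

Summing over $k$, we see that modulo a smooth function the kernel of $\Pi$ is
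\[
\sum_{k\in\bbZ}e^{ik\theta}\beta(y,v,k)=\sum_{l\in\bbZ}U(y,v,\theta+2\pi l),
\qquad U(y,v,\theta)=\int e^{i\tau\theta}\beta(y,v,\tau)\,d\tau .
\]
The equality is the Poisson summation formula. It applies because
(\ref{symbol}) and integration by parts in $\tau$ show that $U$ is smooth for
$\theta\ne0$, and decreases rapidly with all its derivatives as
$|\theta|\to\infty$. By (\ref{symbol}) again, $U$ is smooth for $v\ne0$. So
the kernel of $\Pi$ is smooth away from the diagonal $\{v=0,\ \theta=0\}$, and
near the diagonal it differs from $U$ by a smooth function. There $\chi=1$,
and the Fourier inversion formula gives
\begin{equation}\label{oscint}
U=\frac1{(2\pi)^{2n}}\int e^{i(\tau\theta+\eta\cdot v)}\,
\hat a\Bigl(y,\frac\eta{\sqrt\tau},\frac1{\sqrt\tau}\Bigr)\,d\tau\,d\eta ,
\end{equation}
where $\hat a(y,\xi,h)=\int e^{-iu\cdot\xi}a(y,u,h)\,du$. The amplitude is of
the kind described in \S\ref{herm.sec}, with $m=1/2$.

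Finally, consider the phase $\psi=\tau\theta+\eta\cdot v$. Since
$(q,v,\theta)$ are coordinates near the diagonal, $\psi$ is non-degenerate,
and $C_\psi=\{v=0,\ \theta=0\}$ is transverse to $\{\eta=0\}$. On the
intersection of these sets the differential of $\psi$ is $\tau\,d\theta$. By
(\ref{coords}), the function $\theta(\cdot,q)$ vanishes on the horizontal lifts
through $q$ of geodesics and grows at unit speed along the fiber, so its
differential at $q$ is $\alpha_q$. Moreover $\theta(q,q)=0$ for all $q$. Hence
$d\theta=(\alpha_q,-\alpha_q)$ at $(q,q)$, and $\psi$ parametrizes $\calZtr$.
\qed

\subsection{The symbol}
The leading term of $\hat a$ in (\ref{oscint}) is
\[
\hat b_0(y,\xi)=2^n\exp\bigl(-\xi\cdot|K|^{-1}\xi\bigr).
\]
The variables $\xi_j$ are the horizontal momenta, whose vanishing defines
$\calZ$. They are linear coordinates on its symplectic normal space, and are
quantized by the operators $-iD^0_j$. Since
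$e^{-v\cdot D^0}\phi(u)=e^{-\frac i2Ku\cdot v}\phi(u-v)$, formula
(\ref{bargmann}) shows that the Weyl quantization of $\hat b_0$ is
\[
\int b_0(y,v)\,e^{-v\cdot D^0}\,dv=B_0 ,
\]
the projector onto the lowest level of the oscillator $-\sum_j(D^0_j)^2$. This
is the symbol $|0\rangle\langle0|$ found in \cite{BU}.

We note also that (\ref{smooth}) contains the pointwise semiclassical
expansion. If $p$ and $q$ lie over $x$ and $y$, then for all $N$ and $M$,
uniformly on $P\times P$,
\[
\Pi_k(p,q)=k^ne^{ik\theta}\chi(v)\sum_{j<N}k^{-j/2}\,b_j(y,\sqrt k\,v)
+O\Bigl(\frac{k^{n-N/2}}{(1+\sqrt k\,d(x,y))^{M}}\Bigr).
\]

\end{document}
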